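\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\V}{\mathbb V}
\newcommand{\W}{\mathcal W}
\newcommand{\Pol}{\mathcal P}
\newcommand{\M}{\mathcal M}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\partial}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1.}}

\title{Maximum rank of a web tangent to a rank two distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the sharp bound for the rank of a $d$-web of curves tangent to a bracket generating distribution of rank two, in every dimension. For $d$ scalar ODE's of order $m$ the maximum rank is
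\[
\#\{\,n\in\mathbb Z_{\ge0}^{m+1}\ :\ n_i+n_{i+1}\le d-2\ \text{for all } i\,\}-(d-1).
\]
The case $m=1$ is Bol's bound for planar webs, and the case $m=2$ is Wang's bound for Legendrian webs. For distributions with growth $(2,3,5)$ the maximum is given by a representation of $\mathrm G_2$.

In the complex analytic category we classify the webs of maximum rank for all $d\ge3$, for ODE's of every order $m\geq 3$ and for growth $(2,3,5)$. They are all algebraic. For $m=2$ we classify those whose cross-ratios are constant.
\end{abstract}

\section{Introduction}\label{sec1}

An \emph{Abelian relation} of a web is an identity $f_1+\dots+f_d=0$ among first integrals of its foliations. The \emph{rank} is the dimension of the space of such identities, modulo the constant ones. A planar $d$-web is locally given by $d$ first order ODE's, and by Bol's theorem its rank is at most $(d-1)(d-2)/2$, see \cite{BB,PP}. Wang \cite{W1} passed to second order ODE's, that is, to webs of Legendrian curves in a contact three manifold. He proved that their maximum rank is
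\[
\rho_d=\frac{(d-1)(d-2)(2d+3)}{6}.
\]
He asked for a description of the extremal webs, and proposed the study of webs tangent to Cartan's distribution in dimension five.

In all these situations the leaves are tangent to one field of 2-planes. This makes it possible to replace the $d$ first integrals by a single polynomial of degree $d-2$ in the slope. The polynomial satisfies a first order equation whose principal part does not depend on the web. Our results come from the study of this equation.

\medskip\noindent\textbf{Main results.}

\smallskip
1. Let $D$ be a rank two distribution, bracket generating at a point $o$, which need not be a regular point. A $d$-web tangent to $D$ has rank at most $\dim\V_{d-2}-(d-1)$ at $o$. Here $\V_{d-2}$ is a finite dimensional space of polynomials, defined in \eqref{Vk}, which depends only on the nilpotent approximation of $D$. The bound is attained for every nilpotent approximation and every $d\geq3$, Theorem \ref{bound}.

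\smallskip
2. Let $Z_m(k)$ be the number of sequences $(n_0,\dots,n_m)$ of nonnegative integers with $n_i+n_{i+1}\le k$ for $0\le i<m$. The maximum rank of a web of $d$ ODE's of order $m$ is
\begin{equation}\label{rhomd}
\rho_{m,d}=Z_m(d-2)-(d-1),
\end{equation}
Theorem \ref{ode}. The maximum rank of a $d$-web tangent to a distribution with growth $(2,3,5)$ is
\begin{equation}\label{rhoG}
\rho_{\mathrm G_2,d}=\frac{(d-1)\,d\,(2d-1)(3d-2)(3d-1)}{120}-(d-1),
\end{equation}
Theorem \ref{cartan}. Since $Z_2(k)=\sum_{j=1}^{k+1}j^2$, we have $\rho_{2,d}=\rho_d$. The first values are as follows.
\[
\begin{array}{c|ccccc|c}
 & m=1&m=2&m=3&m=4&m=5&\mathrm G_2\\\hline
d=3&1&3&6&11&19&12\\
d=4&3&11&28&67&154&74\\
d=5&6&26&81&242&703&269
\end{array}
\]

3. For $m\ge3$ and $d\ge3$, a holomorphic web of ODE's has rank $\rho_{m,d}$ if and only if it is contact equivalent to a web $\{l_1=c_al_0\}_{a=1}^d$, where the $c_a$ are constants and $l_0,l_1$ are linear combinations of certain Hankel minors. The only exception is a second family for $m=4$, built from plane conics, Theorem \ref{classode}. For growth $(2,3,5)$ the extremal webs come from pencils of hyperplane sections of the adjoint variety of $\mathrm G_2$, Theorem \ref{classG}.

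\medskip
For $m=2$ we obtain the classification only under the assumption that the cross-ratios of the tangent directions are constant. We do not know whether an extremal Legendrian web with $d\ge4$ must satisfy this assumption.

The closest earlier work is \cite{W1}, whose polynomial Abelian relations and depth filtration are the case $m=2$ of the ones used here. Extremal Legendrian 3-webs are determined in \cite{W1} and shown to be algebraic in \cite{W2}. Interpolation in the slope goes back to the rational normal curves of Poincar\'e, Blaschke and Bol, see \cite{PP}. The algebra whose dimension is $Z_m(k)$ is known in other contexts \cite{FS,BMS,AS}, as is the basis of products of Hankel minors \cite{Co}. We include the short count that we need. The normalization in Section \ref{sec42} follows the method of \cite{DMM}. The classification for ODE's uses theorems of Doubrov and of Godli\'nski and Nurowski, recalled in Section \ref{sec41}.

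All statements concern germs at $o$. Objects are real smooth or holomorphic, except in Sections \ref{sec22} and \ref{sec4}, where they are holomorphic. We assume $d\ge3$ and put
\[
k=d-2 .
\]

\subsection{Rank two distributions}\label{sec11}

Let $X,Y$ be a frame of a distribution $D$ on a manifold $M$, and suppose that their iterated brackets span $T_oM$. Put $X_t=X+tY$, so that $t$ is a fiber coordinate on $\PP D$.

By \cite{Be} there are coordinates centered at $o$, with positive integer weights, in which $X=\hat X+X'$ and $Y=\hat Y+Y'$ with the following properties. The fields $\hat X,\hat Y$ are polynomial, bracket generating, and lower weights by exactly one. The fields $X',Y'$ do not lower weights. The distribution $\hat D=\langle\hat X,\hat Y\rangle$ is the \emph{nilpotent approximation} of $D$.

Give $t$ weight zero. The \emph{order} of a function is the least weight in its Taylor series, and its \emph{leading term} is the part of that weight. Let $\Pol_k$ be the space of polynomials in the coordinates and in $t$, of degree at most $k$ in $t$. Set
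\begin{equation}\label{Vk}
\V_k=\{\,h\in\Pol_k\ :\ (\hat X+t\hat Y)h=0\,\}.
\end{equation}
A change of frame acts on $(\hat X,\hat Y)$ by a constant matrix. Reading $h$ as a binary form of degree $k$, we see that $\dim\V_k$ does not depend on the frame.

\begin{example}\label{exode}
On the jet space $J^{m-1}$, with coordinates $x,y_0,\dots,y_{m-1}$, take
\[
X=\p_x+\sum_{i=0}^{m-2}y_{i+1}\p_{y_i},\qquad Y=\p_{y_{m-1}} .
\]
The integral curves of $X+qY$ are the solutions of $y^{(m)}=q$. Thus $t=y_m$. Give $x$ weight $1$ and $y_{m-i}$ weight $i$; then $\hat D=D$. Translating $x$, and adding to $y$ a polynomial of degree less than $m$, preserves $X$ and $Y$. So any point can be taken as the origin. For $m=2$ this is the contact structure, and for $m=3$ the Engel structure.
\end{example}

\begin{example}\label{exG}
Let $\g=\g_{-3}\oplus\dots\oplus\g_3$ be the split simple Lie algebra $\mathrm G_2$, graded by its short simple root. The negative part $\g_-$ is the free three step nilpotent algebra on two generators. If $D$ has growth $(2,3,5)$, then $\hat X,\hat Y$ are the left invariant fields on $\exp\g_-$ given by a basis of $\g_{-1}$.
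\end{example}

\section{Horizontal web}\label{sec2}

\subsection{Abelian relation}\label{sec21}

\begin{definition}
A \emph{horizontal $d$-web} $\W$ consists of $d$ pairwise transversal foliations by curves tangent to $D$. We write $\mathcal A(\W)$ for the space of tuples $(f_1,\dots,f_d)$ of first integrals of these foliations with $\sum f_a=0$. It contains $d-1$ independent constant tuples, and the \emph{rank} of $\W$ is $\dim\mathcal A(\W)-(d-1)$.
\end{definition}

Choose the frame so that the foliations are generated by fields $X^a=X+q_aY$, with $q_a(o)$ distinct. Put $P_a(t)=\prod_{b\ne a}(t-q_b)$. By a \emph{system of degree $k$} we mean an equation
\begin{equation}\label{sys}
X_th=\Phi h
\end{equation}
for a polynomial $h=\sum_{j=0}^kh_jt^j$ whose coefficients are functions on $M$. Here $\Phi$ is a map, linear over functions, from polynomials of degree $\le k$ to polynomials of degree $\le k+1$.

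\begin{proposition}\label{gen}
The map $(f_a)\mapsto h=\sum_af_aP_a(t)$ identifies $\mathcal A(\W)$ with the solution space of the system of degree $k$ defined by
\begin{equation}\label{Phi}
(\Phi h)(q_a)=\alpha_a\,\p_th(q_a)+\beta_a\,h(q_a),\qquad
\alpha_a=-X^aq_a,\quad \beta_a=\frac{X^a(P_a(q_a))}{P_a(q_a)} .
\end{equation}
In particular $\Phi=0$ if the $q_a$ are constant.
\end{proposition}

\begin{proof}
The $P_a$ form a basis of the polynomials of degree $\le d-1$, and the coefficient of $t^{d-1}$ in $h$ is $\sum f_a$. Apply $X^a$ to the identity $h(q_a)=P_a(q_a)f_a$. We find that $X^af_a=0$ if and only if $(X_th)(q_a)$ equals the right side of \eqref{Phi}. Finally, $X_th$ has degree $\le k+1=d-1$, so it is determined by its $d$ values.
\end{proof}

The constant relations give the solutions
\[
c_{ab}=P_a-P_b=(q_a-q_b)\prod_{c\ne a,b}(t-q_c).
\]
At each point these span all polynomials of degree $\le k$.

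\subsection{Pencil webs}\label{sec22}

For a function $F$ on $\PP D$ write $\widetilde X=X_t+F\p_t$. In Example \ref{exode}, this is the total derivative of the equation $y^{(m+1)}=F$.

\begin{definition}
Let $E$ be a vector space of functions, affine in $t$, which satisfy a common equation $\widetilde Xl=\gamma\, l$. Let $l_0,l_1\in E$ be linearly independent at $o$ as polynomials in $t$. The roots of $d$ distinct members of the pencil $\langle l_0,l_1\rangle$ are the slopes of a horizontal web. We call it a \emph{pencil web of $E$}.
\end{definition}

Let $E^k$ be the span of the products of $k$ elements of $E$.

\begin{lemma}\label{pencil}
a) For a pencil web of $E$, $\dim\mathcal A(\W)\ge\dim E^k$.

b) Suppose that, after multiplication by a common unit on $M$, all the polynomials $h$ of Proposition \ref{gen} satisfy an equation
\begin{equation}\label{first}
\widetilde Xh=\beta h .
\end{equation}
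Then the cross-ratios of the $q_a$ are constant, and $\W$ is a pencil web of the space of solutions, affine in $t$, of $\widetilde Xl=(\beta/k)\,l$.

c) If the cross-ratios are constant, then \eqref{first} holds with $F,\beta$ polynomial in $t$ and $\deg F\le3$. The line field of $\widetilde X$ on $\PP D$ depends only on $\W$.
\end{lemma}

\begin{proof}
a) Choose the basis of the pencil so that the web is given by $\tau=c_a$, where $\tau=l_1/l_0$. For $f\in E^k$, the quotient $f/l_0^k$ is a first integral of $\widetilde X$ and a polynomial of degree $\le k$ in $\tau$. The field $\widetilde X$ is tangent to $\{\tau=c_a\}$, where it projects to $X^a$. Hence the functions
\[
f_a=(f/l_0^k)|_{\tau=c_a}\Big/\prod_{b\ne a}(c_a-c_b)
\]
are first integrals. By Lagrange interpolation their sum is zero and they determine $f$.

b) Quotients of solutions are first integrals of $\widetilde X$. This applies to
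\[
\tau=\frac{c_{23}}{c_{13}}=\frac{(q_2-q_3)(t-q_1)}{(q_1-q_3)(t-q_2)}
\qquad\text{and}\qquad
\tau(q_a)=\frac{c_{23}\,c_{1a}}{c_{13}\,c_{2a}},\quad a\ge3 .
\]
The cross-ratio $\tau(q_a)$ does not depend on $t$. So it is killed by $X$ and $Y$, and is constant. Dividing the solution $c_{12}$ by $\prod_{a\ge3}(\tau-\tau(q_a))$ gives a solution of the form $\lambda\,(t-q_2)^k$, with $\lambda$ a unit on $M$. Take $l_0=\lambda^{1/k}(t-q_2)$ and $l_1=\tau l_0$.

c) There is a frame in which the slopes are constant, and in that frame $\Phi=0$. A change of frame is a substitution $t\mapsto(a t+b)/(c t+e)$. Since $\sum f_a=0$, it multiplies $h$ by $(ct+e)^{-k}$ times a unit on $M$ that is independent of $h$. This gives \eqref{first}, where $\widetilde X$ is characterized by $\widetilde X\tau=0$. So $F=-X_t\tau/\p_t\tau$, a polynomial of degree $\le3$. As the $c_{ab}$ span, $\Phi=\beta-F\p_t$, and $\beta=\Phi(1)$ is a polynomial.
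\end{proof}

\section{Maximum rank of a horizontal web}\label{sec3}

\subsection{Closing up}\label{sec31}

Suppose that the brackets of $X,Y$ of length $\le s$ span $T_oM$. Let $\mathfrak f$ be the free $s$-step nilpotent Lie algebra on $X,Y$. Let $\M_k$ be the graded $\mathfrak f$-module with generators $e_0,\dots,e_k$ and with relations the coefficients of
\[
X_t\,\mathbf e(t)=0,\qquad \mathbf e(t)=\sum_je_jt^j .
\]

\begin{lemma}\label{finite}
The module $\M_k$ is finite dimensional.
\end{lemma}

\begin{proof}
Fix $t$. Since $\operatorname{ad}X_t$ is nilpotent, the vectors killed by a power of $X_t$ form a submodule. It contains $\mathbf e(t)$. Differentiating the relation gives $X_t\mathbf e^{(j)}(t)=-jY\mathbf e^{(j-1)}(t)$, so by induction it contains every $\mathbf e^{(j)}(t)$. Thus $X_t$ acts locally nilpotently on $\M_k$.

We now argue as in \cite[Lemma 3.5]{Ka}. If $\xi,\eta\in\mathfrak f$ act locally nilpotently, so does $e^{c\operatorname{ad}\xi}\eta=e^{c\xi}\eta e^{-c\xi}$ for every constant $c$. The span of such elements is therefore a subalgebra. It contains $X$ and $X+Y$, so it is $\mathfrak f$. The Poincar\'e--Birkhoff--Witt theorem, applied to a basis of such elements, finishes the proof.
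\end{proof}

Fix a basis of $\M_k$ consisting of the $e_j$ and of further elements $we_j$, where $w$ is a word in $X,Y$. For a solution $h$ of \eqref{sys}, let $H$ be the vector of the corresponding derivatives $wh_j$.

\begin{lemma}\label{close}
Any linear relation in $\M_k$ among elements $we_j$ with $|w|=n$ holds among the functions $wh_j$, up to a combination of derivatives $w'h_i$ with $|w'|<n$. The coefficients of this combination are functions independent of $h$. Consequently a solution is determined by $H(o)$.
\end{lemma}

\begin{proof}
In the free associative algebra on $X,Y$, such a relation is a sum of terms of two kinds. The first kind is a word applied to a coefficient of $X_t\mathbf e(t)$. The second kind contains a bracket of length $s+1$. In the first case replace $X_th$ by $\Phi h$. In the second, write the bracket as a combination of shorter brackets with function coefficients. Both substitutions lower the length.

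By induction on the length, every $wh_j$ is a combination of the entries of $H$. Since brackets span $TM$, we get $dH=\Omega H$ for a matrix $\Omega$ of 1-forms independent of $h$.
\end{proof}

\subsection{Proof of rank bound}\label{sec32}

\begin{theorem}\label{bound}
The space $\V_k$ is finite dimensional, and a system of degree $k$ has at most $\dim\V_k$ independent solutions. Hence a horizontal $d$-web has rank at most
\[
\dim\V_{d-2}-(d-1).
\]
Equality holds for the web on $\hat D$ generated by the fields $\hat X+q_a\hat Y$, for any distinct constants $q_a$.
\end{theorem}

\begin{proof}
Lemmas \ref{finite} and \ref{close}, applied to $\hat D$ with $\Phi=0$, give $\dim\V_k\le\dim\M_k<\infty$. By Lemma \ref{close}, a nonzero solution of \eqref{sys} has a nonzero Taylor series. The operator $\Phi$ does not lower weights, so the leading term of the solution lies in $\V_k$. Thus the graded space associated with the filtration of solutions by order embeds in $\V_k$. The assertions on webs follow from Proposition \ref{gen}.
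\end{proof}

We call a system \emph{maximal} if it has $\dim\V_k$ independent solutions. In that case every homogeneous element of $\V_k$ is the leading term of a solution.

\begin{lemma}\label{obstruct}
Let \eqref{sys} be maximal, and let $g$ have degree $\le k$ in $t$. If $X_tg-\Phi g$ has order $\ge r$, then its part of weight $r$ lies in $(\hat X+t\hat Y)\Pol_k$.
\end{lemma}

\begin{proof}
If $g$ has order $\le r$, its leading term is in $\V_k$, and we can remove it by subtracting a solution. Repeating this, we may assume that $g$ has order $\geq r+1$. The assertion is then clear.
\end{proof}

\subsection{Scalar ODE's}\label{sec33}

We return to Example \ref{exode}. The functions
\[
a_i=(-1)^i\,i!\sum_{l=0}^i\frac{(-x)^l}{l!}\,y_{m-i+l},\qquad 0\le i\le m,
\]
are first integrals of $y^{(m+1)}=0$. Here $a_0=t$, and $a_i$ has weight $i$. In the polynomial coordinates $(x,a_0,\dots,a_m)$ on $J^m$ we have
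\begin{equation}\label{coords}
X_t=\p_x,\qquad \p_t=v(x):=\sum_{i=0}^mx^i\p_{a_i},\qquad
v(x_1)\,y_{m-i}=\frac{(x-x_1)^i}{i!}.
\end{equation}
Therefore
\[
\V_k=\{\,\text{polynomials } h(a)\ :\ v(x)^{k+1}h=0\ \text{for all }x\,\}.
\]
This space is invariant under translations of $a$, and $\V_1^k\subset\V_k$.

\begin{theorem}\label{ode}
The space $\V_1$ is spanned by $1$ and the Hankel minors
\begin{equation}\label{minor}
\det\big(a_{i_{l'}+l-l'}\big)_{l,l'=1}^r,\qquad 0\le i_1,\quad i_l+2\le i_{l+1},\quad i_r\le m .
\end{equation}
Moreover $\V_k=\V_1^k$ and $\dim\V_k=Z_m(k)$. Hence the maximum rank of a horizontal $d$-web on $J^{m-1}$ is $\rho_{m,d}$. It is attained by the equations $y^{(m)}=q_a$ with distinct constants $q_a$.
\end{theorem}

\begin{proof}
Call a monomial with exponents $(n_0,\dots,n_m)$ \emph{admissible} if $n_i+n_{i+1}\le k$ for all $i$. Call $\sum i^2n_i$ its \emph{spread}.

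Put $\xi_i=\p_{a_i}$. Degree by degree, $\V_k$ is dual to the quotient of the polynomial ring in the $\xi_i$ by the coefficients of $v(x)^{k+1}$. In the coefficient of $x^{(k+1)i+r}$, for $0\le r\le k+1$, the unique monomial of least spread is $\xi_i^{k+1-r}\xi_{i+1}^r$. Every inadmissible monomial is divisible by one of these. So in the quotient it is a combination of monomials of the same degree and of larger spread. The admissible monomials therefore span, and $\dim\V_k\le Z_m(k)$.

Applying $v(x)$ to the entries of the matrix in \eqref{minor} gives a matrix of rank at most one. So the minor lies in $\V_1$. By the rearrangement inequality, its diagonal term $a_{i_1}\cdots a_{i_r}$ is its unique term of greatest spread.

Now let $a_{j_1}a_{j_2}\cdots$ be admissible, with $j_1\le j_2\le\cdots$. Then $j_{l+k}\ge j_l+2$. Sorting the factors by $l$ modulo $k$ expresses the monomial as a product of $k$ diagonal terms, some possibly empty. It is the unique term of greatest spread in the product of the corresponding minors. These $Z_m(k)$ products are therefore linearly independent elements of $\V_1^k$.
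\end{proof}

The function $Z_m$ is the Ehrhart polynomial of the chain polytope of a zigzag poset. By \cite{St} it has degree $m+1$, and $(m+1)!$ times its leading coefficient is the Euler zigzag number, equal to $1,2,5,16,61,\dots$ for $m=1,2,3,\dots$.

\subsection{Cartan's distribution}\label{sec34}

In Example \ref{exG}, let $V_k\subset S^k\g$ be the irreducible module of highest weight $k\omega_2$, so that $V_1=\g$. The bracket $\g_{-1}\times\g_3\to\g_2$ is a perfect pairing. So there is a nonzero $e(t)\in\g_3$, affine in $t$, with $[\hat X+t\hat Y,e(t)]=0$. The top graded piece $S^k\g_3$ of $V_k$ is spanned by the vectors $e(t)^k$.

\begin{theorem}\label{cartan}
For growth $(2,3,5)$ there is an isomorphism $\M_k\cong V_k$ of $\g_-$-modules, with $\mathbf e(t)\mapsto e(t)^k$, and $\V_k\cong V_k^*$. The maximum rank of a horizontal $d$-web is $\rho_{\mathrm G_2,d}$.
\end{theorem}

\begin{proof}
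Let $v_0$ be a highest weight vector, and let $f_1,f_2$ be the negative simple root vectors. The module $V_k$ is the quotient of the Verma module by the relations $f_1v_0=0$ and $f_2^{k+1}v_0=0$. The second relation alone gives $U(\g_-)\otimes S^k\g_3$. There $f_1\otimes v_0$ is killed by the positive part of $\g$. Under $\g_0$ it generates the Cartan component of $\g_{-1}\otimes S^k\g_3$, which is spanned by the vectors $(\hat X+t\hat Y)\otimes e(t)^k$. This is the presentation of $\M_k$.

The functions $n\mapsto\langle\sigma,n\cdot e(t)^k\rangle$ on $\exp\g_-$, for $\sigma\in V_k^*$, embed $V_k^*$ in $\V_k$. Since $\dim\V_k\le\dim\M_k$, this embedding is onto. By Weyl's formula,
\[
\dim V_k=(k+1)(k+2)(2k+3)(3k+4)(3k+5)/120 .
\]
Now apply Theorem \ref{bound}.
\end{proof}

\section{Webs of maximum rank}\label{sec4}

All objects in this section are holomorphic. In both settings below, a system that is maximal at $o$ is maximal at all nearby points.

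\subsection{Scalar ODE's}\label{sec41}

Write $E_m=\V_1$ for the span of $1$ and the minors \eqref{minor}. For $m=4$ there is a second space with the same properties.

\begin{example}\label{conics}
Where $y_2\ne0$, the fifth order equation of plane conics is
\[
9y_2^2y_5=45y_2y_3y_4-40y_3^3 .
\]
Let $S$ be the symmetric matrix of the conic with a given 4-jet, normalized by $\det S=1$. The conics with a given 3-jet are $S_0+\lambda\ell\ell^{T}$, where $\ell$ is the tangent line and $\lambda$ is affine in $y_4$. The determinant is constant in this pencil because $\ell$ is tangent. The adjugate matrix is affine in $\lambda$ because $\ell\ell^T$ has rank one.

So $1$ and the entries of $S$ and $S^{-1}$ are first integrals, affine in $y_4$. Let $E_{\rm con}$ be their span. It is a sum of three inequivalent irreducible $\mathrm{SL}_3$-modules, and has dimension $13=Z_4(1)$. By Theorem \ref{bound} its leading terms fill $\V_1$. Hence the leading terms of $E_{\rm con}^k$ fill $\V_1^k=\V_k$.
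\end{example}

\begin{theorem}\label{classode}
Let $\W$ be the web of $d\ge3$ equations $y^{(m)}=q_a(x,y_0,\dots,y_{m-1})$, with $m\ge2$. If $m=2$, assume that the cross-ratios of the $q_a$ are constant. Then $\W$ has rank $\rho_{m,d}$ if and only if it is contact equivalent to a pencil web of $E_m$ or, when $m=4$, to a pencil web of $E_{\rm con}$.
\end{theorem}

We use the following known facts about an equation $y^{(m+1)}=F$. Subscripts on $F$ denote derivatives with respect to the $y_i$. The equation is called \emph{Wilczynski flat} if its linearization along each solution is reduced to $y^{(m+1)}=0$ by a substitution $(x,y)\mapsto(\lambda(x),\mu(x)y)$. For a linear equation, this holds exactly when the associated projective curve is a rational normal curve \cite[Theorem 1]{D2}.

\smallskip
(D) \cite{D1}, see also \cite{D2}. A Wilczynski flat equation is contact equivalent to $y^{(m+1)}=0$ if
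\[
\begin{array}{llll}
m=2: & F_{2222}=0; &\quad m=3: & F_{333}=6F_{233}+F_{33}^2=0;\\[2pt]
m=5: & F_{55}=F_{45}=0; &\quad m\ge6: & F_{mm}=F_{m,m-1}=F_{m-1,m-1}=0 .
\end{array}
\]

(GN) \cite[Proposition 6.1]{GN}. For $m=4$, a Wilczynski flat equation with $F_{44}=0$ is contact equivalent to $y^{(5)}=0$ or to the equation of conics.

\smallskip
Both results are proved by Cartan's method, which applies equally to holomorphic equations. The two nontrivial real classes listed in \cite{GN} are identified by $y\mapsto iy$. The equation of conics is Wilczynski flat and not contact trivial \cite{D2}, so it represents this class. By Lemma \ref{pencil} c), the two families of webs for $m=4$ are therefore inequivalent.

\medskip
We also need two identities in the coordinates \eqref{coords}. Write $v=v(x)$ and $v_i=v(x_i)$. Suppose that $\Psi=\p_xg$ with $v^{k+1}g=0$. Then $g(x_2,\cdot)-g(x_1,\cdot)$ is killed by $v_1^{k+1}v_2^{k+1}$, that is,
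\begin{equation}\label{K}
\int_{x_1}^{x_2}v_1^{k+1}v_2^{k+1}\,\Psi\,dx=0 .
\end{equation}
In particular \eqref{K} holds for every $\Psi\in X_t\Pol_k$.

Next let $Q\in\V_1$ be a quadratic form in $a$. Put $B_{12}=v_1v_2Q$ and $B_i=v_ivQ$. On the vectors $\lambda_1v_1+\lambda_2v_2+\lambda v$ we have $Q=B_{12}\lambda_1\lambda_2+B_1\lambda_1\lambda+B_2\lambda_2\lambda$. Hence, for $p+q+j=2k$,
\begin{equation}\label{Q}
v_1^pv_2^qv^j\,Q^k=c\,B_{12}^{k-j}B_1^{k-q}B_2^{k-p}
\end{equation}
with a positive constant $c$ if $p,q,j\le k$, and the left side vanishes otherwise. We use two forms:
\begin{align*}
Q_0&=a_0a_2-a_1^2, & v(x)v(x')Q_0&=(x-x')^2,\\
Q_1&=a_1a_3-a_2^2, & v(x)v(x')Q_1&=xx'(x-x')^2 .
\end{align*}
The form $Q_1$ exists only for $m\ge3$. For $Q_1$, with $x_1=\epsilon$ and $x_2=1$, we have
\begin{equation}\label{eps}
B_{12}=\epsilon(1-\epsilon)^2,\qquad B_1=O(\epsilon),\qquad B_2=x(1-x)^2 .
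\end{equation}

\begin{proof}[Proof of Theorem \ref{classode}]
Pencil webs of $E_m$ and $E_{\rm con}$ have rank $\rho_{m,d}$ by Lemma \ref{pencil} a), Theorem \ref{ode} and Example \ref{conics}. Conversely, assume that the system of $\W$ is maximal.

\step{1} \emph{Equation \eqref{first} holds, and $\deg_tF\le2$ if $m\ge3$.}

For $m=2$ this is Lemma \ref{pencil} c). Let $m\ge3$. Take any point as the origin, and write the value of $\Phi$ there as $\sum_{j=0}^k\phi_j(t)\p_t^j$, with polynomials $\phi_j$. Lemma \ref{obstruct}, with $g=Q_1^k$, shows that \eqref{K} holds for
\[
\Psi=\sum_j\phi_j(a_0)\,v^jQ_1^k .
\]
Evaluate \eqref{K} at $a=(t_0,0,\dots,0)$. A term survives only if exactly $2k$ derivatives fall on $Q_1^k$, which leaves $j+2$ derivatives on $\phi_j$. Since $v_ia_0=1$, formula \eqref{Q} gives
\[
\sum_j\phi_j^{(j+2)}(t_0)\sum_{\substack{p+q=2k-j\\ p,q\le k}}c_{pqj}\int_{x_1}^{x_2}B_{12}^{k-j}B_1^{k-q}B_2^{k-p}\,dx=0,
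\qquad c_{pqj}>0 .
\]
Use \eqref{eps}. The inner sum is $\epsilon^{k-j}(c_j+O(\epsilon))$, where $c_j$ comes from the term $q=k$ and is a positive multiple of $\int_0^1x^j(1-x)^{2j}dx$. These orders in $\epsilon$ are distinct, so $\phi_j^{(j+2)}=0$ for every $j$.

In particular $\deg\phi_0\le1$ and $\deg\phi_1\le2$ at every point. Taking $h=1$ and $h=t$ in \eqref{Phi} gives $\phi_0(q_a)=\beta_a$ and $\phi_1(q_a)=\alpha_a$. So $\Phi h-\phi_1\p_th-\phi_0h$ has degree $\le k+1$ and vanishes at the $k+2$ points $q_a$. It is therefore zero, and \eqref{first} holds with $F=-\phi_1$ and $\beta=\phi_0$.

By Lemma \ref{pencil} the cross-ratios are constant, and the equation $y^{(m+1)}=F$ is a contact invariant of $\W$. Multiplying all solutions by $e^{-\mu}$, for a function $\mu$ on $J^{m-1}$, replaces $\beta$ by $\beta-X_t\mu$. We call this a \emph{rescaling}.

\step{2} \emph{The equation $y^{(m+1)}=F$ is Wilczynski flat.}

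Fix a point of $J^m$. Subtract from $y$ the solution through this point, translate $x$, and rescale by a function of $x$. We may then assume that the point is the origin and that $F$ and $\beta$ vanish along $y_0=\dots=y_m=0$.

Let $\mathfrak a$ be the solution space of the linearized equation. For this step let $v(x)\in\mathfrak a$ be the solution whose $m$-jet at $x$ is $(0,\dots,0,1)$. Expand a solution $h$ of \eqref{first} by degree in $(y_0,\dots,y_m)$. Its lowest part is a first integral of the linearized equation, of degree $\le k$ in $y_m$. So it is a polynomial on $\mathfrak a$ killed by all $v(x)^{k+1}$.

The derivatives $v^{(i)}(0)$, $0\le i\le m$, form a basis of $\mathfrak a$. In a suitable basis $\xi_i$ we therefore have $v(x)=\sum w_i(x)\xi_i$ with $w_i=x^i+O(x^{m+1})$. Under $x\mapsto\epsilon x$, $\xi_i\mapsto\epsilon^{-i}\xi_i$, this curve tends to $\sum x^i\xi_i$. By semicontinuity, in each degree the space of polynomials killed by all $v(x)^{k+1}$ is no larger than the corresponding part of $\V_k$. The system is maximal, so equality holds in each degree.

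In degree $k+1$, equality says that the products of $k+1$ of the functions $w_i$ span a space of dimension $m(k+1)+1$. These products already realize all vanishing orders from $0$ to $m(k+1)$. So no nonzero element of their span vanishes to higher order. Multiplying by $w_m^{k-1}$, we see that a quadratic form in the $w_i$ which vanishes to order greater than $2m$ is zero.

Put $W=\langle w_0,\dots,w_m\rangle$. For $i\ge1$, the product $w_{m-1}w_i$ agrees with an element of $w_mW$ up to order $2m$, and so belongs to $w_mW$. With $u=w_{m-1}/w_m$, induction gives $w_mu^j\in W$ for $0\le j\le m$. Thus $v$ traces a rational normal curve. So does its dual, which is the curve associated with the linearized equation.

\step{3} \emph{The equation is contact equivalent to $y^{(m+1)}=0$, or $m=4$ and it is contact equivalent to the equation of conics.}

For $m=2$ we have $\deg_tF\le3$, and (D) applies.

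\smallskip\noindent[Case $m\ge4$]
We show that $F_{mm}=0$, that $F_{m,m-1}=0$ if $m\ge5$, and that $F_{m-1,m-1}=0$ if $m\ge6$. A substitution $(x,y)\mapsto(\lambda(x),\mu(x)y+\nu(x))$ acts on jets by triangular affine maps. So it preserves each of these conditions, given the preceding ones.

By Step 2 we may thus work at the origin, and assume that $F=F^{[2]}+\cdots$ and $\beta=\beta^{[1]}+\cdots$. The superscripts denote degrees in $(y_0,\dots,y_m)$. Again by Step 2, each form $h^0(a)\in\V_k$ is the lowest part of a solution. The next part $h^1$ satisfies
\[
\p_xh^1=\beta^{[1]}h^0-F^{[2]}\,vh^0,\qquad v^{k+1}h^1=0 .
\]

For $0\le r\le m-4$, let $C_r$ be the minor of the matrix $(a_{i+j})$ with rows $0,1,2$ and columns $0,1,2+r$. By the Cauchy--Binet formula,
\[
C_r(\lambda_1v_1+\lambda_2v_2+\lambda v)=\lambda_1\lambda_2\lambda\,(x_1-x_2)^2(x-x_1)^2(x-x_2)^2\,\eta_r(x_1,x_2,x),
\]
where $\eta_r$ is the complete symmetric polynomial of degree $r$.

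Take $h^0=C_rQ_0^{k-1}$ in \eqref{K}. Each of $v_1^{k+1}$ and $v_2^{k+1}$ kills $h^0$. So the term with $\beta^{[1]}$ contributes nothing, and in the other term one $v_1$ and one $v_2$ must fall on $F^{[2]}$. The remaining factor $v_1^kv_2^kv\,h^0$ is a nonzero constant times $B_{12}^{k-1}v_1v_2v\,C_r$. Since $\eta_r$ is monic of degree $r$ in $x$, we get
\[
\int_{x_1}^{x_2}(v_1v_2F^{[2]})\,(x-x_1)^2(x-x_2)^2\,\pi(x)\,dx=0
\]
for every polynomial $\pi$ of degree $\le m-4$.

Put $x_1=0$, $x_2=\epsilon$ and $x=\epsilon s$. By \eqref{coords},
\[
v_1v_2F^{[2]}=F_{mm}+\epsilon(2s-1)F_{m,m-1}
+\epsilon^2\Big(s(s-1)F_{m-1,m-1}+\tfrac{s^2+(s-1)^2}{2}F_{m,m-2}\Big)+O(\epsilon^3),
\]
with the derivatives taken at $(\epsilon s,0)$. The lowest order term in $\epsilon$ is orthogonal to all polynomials in $s$ of degree $\le m-4$, for the weight $s^2(1-s)^2$ on $[0,1]$. So $F_{mm}$ vanishes at the origin, and hence identically, as the origin was arbitrary. If $m\ge5$, the next term gives $F_{m,m-1}=0$ in the same way. If $m\ge6$, the third term gives $F_{m-1,m-1}=0$. Now (D) or (GN) applies.

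\smallskip\noindent[Case $m=3$]
By Step 1, $F=At^2+A't+A''$ with functions $A,A',A''$ on $J^2$. By (D) it suffices to show that $I=3\,\p_{y_2}A+A^2$ vanishes. Take any point of $J^2$ as the origin.

Consider the contact transformation $(x,y,y_1)\mapsto(x+cy_1,\ y+cy_1^2/2,\ y_1)$, and put $u=1+cy_2$. It sends $y_2,y_3,y_4$ to
\[
y_2/u,\qquad y_3/u^3,\qquad (y_4-3cy_3^2/u)/u^4 .
\]
So it replaces $A$ by $u^2A-3cu$ and $I$ by $u^4I$, and we may assume $A(0)=0$. The substitutions $y\mapsto e^{cx}y$ and $y\mapsto y+cx^4$ multiply $I$ by a unit, and allow us to assume $A'(0)=A''(0)=0$. After a rescaling, $\beta$ also vanishes at the origin for all $t$.

Apply Lemma \ref{obstruct} to $g=Q_1^k$. It gives \eqref{K} for the product of $Q_1^k$ with the weight one part of $\beta-Fv$. At $a=0$ only two terms contribute: the term $\frac13I(0)\,y_2t^2$ of $F$, and the multiple of $y_2t$ in $\beta$. Use \eqref{Q} and \eqref{eps}. All contributions are $O(\epsilon^k)$, except the one in which $v_1^2v_2$ falls on $y_2t^2$. We have
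\[
v_1^2v_2(y_2t^2)=2\big(2(x-x_1)+(x-x_2)\big).
\]
So the coefficient of $\epsilon^{k-1}$ in \eqref{K} is a nonzero multiple of
\[
I(0)\int_0^1(3x-1)\,x(1-x)^2\,dx=\frac{I(0)}{60}.
\]
Hence $I(0)=0$.

\step{4} \emph{After a rescaling, $\beta=0$.}

By Step 3 we may assume that $y^{(m+1)}=F$ is the trivial equation or the equation of conics. Let $E$ be $E_m$ or $E_{\rm con}$ accordingly. When $m=2$, we compose with a contact symmetry of $y'''=0$ if necessary, so that no foliation is vertical at $o$. Since $\Phi=\beta-F\p_t$ raises the degree in $t$ by at most one, $\beta$ is affine in $t$.

Let $b$ be the leading term of $\beta$. Apply Lemma \ref{obstruct} to the elements of $E^k$, which are killed by $\widetilde X$. We obtain $b\,\V_k\subset X_t\Pol_k$. Put $\phi(x,a)=\int_0^xb\,dx$, with $a$ held fixed. For $h\in\V_k$, identity \eqref{K} reads
\[
v_1^{k+1}v_2^{k+1}\big((\phi(x_2,\cdot)-\phi(x_1,\cdot))\,h\big)=0 .
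\]
Take $h=Q_0(a-a^*)^k$ and evaluate at $a^*$. By \eqref{Q} we get $v_1v_2\phi(x_1,\cdot)=v_1v_2\phi(x_2,\cdot)$ at the arbitrary point $a^*$. With $\psi(x)=v(x)\phi(x,\cdot)$, this says
\[
v(x_2)\psi(x_1)=v(x_1)\psi(x_2)\qquad\text{for all } x_1,x_2 .
\]

For $m+1$ distinct numbers $x_i$, the fields $v(x_i)$ form a basis of the constant fields. By the Poincar\'e lemma there is a polynomial $g(a)$ with $v(x_i)g=\psi(x_i)$ for all $i$. Then $\psi(x)-v(x)g$ is killed by every $v(x_i)$, so it is a polynomial $c(x)$ in $x$ alone. Replace $\phi$ by $\phi-g$, so that $v\phi=c(x)$.

Now take $h=a_m^k$. As $bh\in X_t\Pol_k$, there is a polynomial $g_0(a)$ with $v^{k+1}(\phi h+g_0)=0$. This means
\[
(k+1)!\,c(x)\,x^{mk}=-v(x)^{k+1}g_0 .
\]
The right side has degree $\le m(k+1)$ in $x$, so $\deg c\le m$. Subtracting a linear form in $a$ from $\phi$, we arrive at $\p_t\phi=0$ and $X_t\phi=b$. Rescaling by the appropriate homogeneous part of $\phi$ removes $b$ and raises the order of $\beta$.

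Iteration gives a formal power series $\mu$ on $J^{m-1}$ with $X_t\mu=\beta$. Then $X\mu$ and $Y\mu$ converge, and so do the derivatives of $\mu$ along all brackets of $X,Y$. Hence $\mu$ converges, which proves the claim.

\smallskip
By Lemma \ref{pencil} b), $\W$ is now a pencil web of the space of first integrals of $\widetilde X$ that are affine in $t$. This space contains $E$, and has dimension at most $\dim\V_1=\dim E$ by Theorem \ref{bound}. So it equals $E$.
\end{proof}

\subsection{Cartan's distribution}\label{sec42}

Let $G$ be the complex group $\mathrm G_2$, and let $P$ be the parabolic subgroup with Lie algebra $\mathfrak p=\g_0\oplus\dots\oplus\g_3$. The quadric $\mathbb Q^5=G/P$ carries the flat Cartan distribution. It parametrizes the lines $\gamma\cdot\PP\g_3$, $\gamma\in G$, on the adjoint variety $N\subset\PP\g$. The points of such a line correspond to the directions in the distribution, through $e(t)\leftrightarrow\hat X+t\hat Y$. A hyperplane section of $N$ meets a general line in one point, and so defines a horizontal foliation.

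\begin{theorem}\label{classG}
Let $D$ have growth $(2,3,5)$. A horizontal $d$-web has rank $\rho_{\mathrm G_2,d}$ if and only if it is equivalent to the web on an open subset of $\mathbb Q^5$ defined by $d$ members of a pencil of hyperplane sections of $N$. In particular $D$ is then flat.
\end{theorem}

\begin{proof}
Let $\gamma:M\to G$ be a map such that $\gamma^{-1}d\gamma$ sends $X,Y$ to $\hat X,\hat Y$ modulo $\mathfrak p$. The induced map $M\to\mathbb Q^5$ is a local isomorphism of distributions. The vector $\gamma^{-1}X_t(\gamma e(t))$ lies in $\g_3=\langle e,\p_te\rangle$. So the components of $\gamma e(t)$ span a space $E_\gamma\cong\g^*$ of solutions of one equation $\widetilde Xl=\beta_1l$. The webs in the statement are the pencil webs of the spaces $E_\gamma$. Since $E_\gamma^k\cong V_k^*$, they have maximum rank by Lemma \ref{pencil} a).

Conversely, let $\W$ have maximum rank. Send each basis element $we_j$ of $\M_k=V_k$ to the functional $h\mapsto wh_j$. By Lemma \ref{close} and equality of dimensions, this defines a map
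\[
g:M\to\mathrm{Iso}\big(V_k,\mathcal A(\W)^*\big),\qquad h(t)=\langle h,\,g\,e(t)^k\rangle .
\]
Put $\omega=g^{-1}dg$, and grade $\mathfrak{gl}(V_k)$ by the grading element of $\g$. By Lemma \ref{close}, $\omega(X)-\hat X$ and $\omega(Y)-\hat Y$ have only components of degree $\ge0$.

Choose a basis of $\g_-$ consisting of brackets $\xi$ of $\hat X,\hat Y$, and let $\tilde\xi$ be the same brackets of $X,Y$. The Maurer--Cartan equation shows that the cochain $\xi\mapsto\omega(\tilde\xi)-\xi$ has positive homogeneity.

Decompose $\mathfrak{gl}(V_k)=\g\oplus\C\oplus\mathfrak m$ as a $\g$-module. By Schur's lemma, $\mathfrak m$ has no trivial summand. By Kostant's theorem \cite{Ko}, the group $H^1(\g_-,U)$ for the irreducible module $U$ of highest weight $p\omega_1+q\omega_2$ is concentrated in homogeneity
\[
1+p-(2p+3q)=1-p-3q .
\]
So $H^1(\g_-,\mathfrak m)$ vanishes in positive homogeneity.

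Let $\chi$ be the part of lowest homogeneity $r\ge1$ in the $\mathfrak m$-component of $\omega$. In homogeneity $r$, the $\mathfrak m$-component of the Maurer--Cartan equation is
\[
[\xi,\chi(\eta)]-[\eta,\chi(\xi)]-\chi([\xi,\eta])=0 .
\]
Hence $\chi(\xi)=[\xi,\psi]$ for a holomorphic function $\psi$ with values in the degree $r$ part of $\mathfrak m$. Replacing $g$ by $g\exp(-\psi)$ removes $\chi$ and leaves the lower homogeneities unchanged. It also leaves $g\,e(t)^k$ unchanged, since $e(t)^k$ has top degree.

After finitely many such steps, $\omega$ takes values in $\g\oplus\C$. Then $g=g(o)\,\lambda\gamma$, where $\lambda$ is a unit and $\gamma:M\to G$ is as in the first paragraph. So the functions $h/\lambda$ lie in $E_\gamma^k$, and satisfy \eqref{first} with $\beta=k\beta_1$. By Theorems \ref{bound} and \ref{cartan}, the 14-dimensional space $E_\gamma$ contains every solution of $\widetilde Xl=\beta_1l$ that is affine in $t$. Lemma \ref{pencil} b) completes the proof.
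\end{proof}

\section{Concluding remarks}\label{sec5}

1. In \cite{W1} Wang asks for nontrivial Legendrian 4-webs of rank eleven. The pencil webs of
\[
E_2=\langle1,\ a_0,\ a_1,\ a_2,\ a_0a_2-a_1^2\rangle
\]
provide them. By Theorem \ref{classode}, every extremal Legendrian 3-web is such a pencil web, and any $d-3$ further members of the pencil extend it to a $d$-web of rank $\rho_d$. Starting from the 3-webs with nonzero torsion found in \cite{W1}, one obtains extremal webs that are not equivalent to any web $y''=q_a$ with constant $q_a$.

\medskip
2. The constancy of the cross-ratios was proved in Step 1 by means of $Q_1=a_1a_3-a_2^2$, which requires $m\ge3$. For $m=1$ the conclusion is false, as the webs dual to general plane curves of degree $d\geq4$ show. For $m=2$ the question is open. By Theorem \ref{classode}, it is the only remaining step in the classification of Legendrian webs of maximum rank.

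\medskip
3. Theorem \ref{ode} covers all horizontal webs on $J^{m-1}$. Theorem \ref{classode} concerns webs of ODE's, so for $m\ge3$ it does not treat webs with a foliation tangent to the vertical direction $Y$ at $o$.

\end{document}
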